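\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{The Fermi liquid as an exact ideal gas with constant exclusion statistics parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy functional of the Fermi liquid theory can be rewritten as the energy of a gas of quasiparticles with fractional exclusion statistics. In the known general construction the statistics parameters depend on the populations. They change with the temperature and the chemical potential, so the gas is not ideal in the sense of Haldane and Wu.

Here this dependence is removed without any approximation. For any density of states and any bounded interaction, of either sign, I construct a gas with constant energies and constant statistics parameters which has exactly the pressure and the equilibrium populations of the Fermi liquid. The equality holds at every temperature and chemical potential, first order transitions included.

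The cost of an ideal gas description is also determined. For the gas with a constant repulsion, bounded parameters are possible if and only if the dimension is at least two. For degenerate levels with a positive semidefinite interaction of rank $r$, the least number of species which gives the accuracy $\delta$ lies between $(r/4)\log_2(1/\delta)$ and $(r/2)\log_2(1/\delta)$, up to additive constants. A frustrated interaction between $L$ levels may require $2^{c\sqrt L}$ species even at fixed accuracy.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In Landau's Fermi liquid theory (FLT) \cite{Pines} the energy is a quadratic functional of the populations and the entropy is that of free fermions. An ideal gas with fractional exclusion statistics (FES) \cite{Haldane,Wu,Isakov} is built the other way round. Its energy is linear in the particle numbers and the interaction is carried by the counting: the number of states of each species changes linearly with the particle numbers, with constant coefficients.

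Anghel \cite{Anghel2008,AnghelFLT} proposed to pass from the first description to the second by assigning the interaction energy of each pair of particles to its upper member. The resulting quasiparticle energies add up to the total energy, and intervals of their axis serve as species. Two difficulties remain. The FES parameters obtained in this way contain the populations, and the map from free to quasiparticle energies has to be assumed invertible.

In this paper I remove both difficulties. I keep Anghel's quasiparticle energies, but I label a species by a single-particle state together with the mean field produced by the states below it. The exclusion rule then becomes a continuity equation, which is linear, and the FES parameters are \textit{constants}. The gas is exactly equivalent to the Fermi liquid. It has infinitely many species and a singular statistics kernel, and I prove that in general neither feature can be avoided. I also find, within a factor of two, the fastest rate at which gases with finitely many species can approach a Fermi liquid with a positive semidefinite interaction.

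The closest earlier result is that of Anghel, Nemnes and Gulminelli \cite{ANG}. For interactions which depend only on the positions, they showed that the mean-field populations solve the FES equations. Their parameters still depend on the populations, unless the density of states (DOS) is constant. Exact descriptions with constant parameters are known for a constant DOS with an energy independent interaction \cite{Murthy,IsakovMashkevich}, for Bethe ansatz gases \cite{BernardWu} and for Ising chains, where the species are local motifs \cite{Liu1,Liu2}. One-dimensional Fermi systems have such a description at low energies \cite{Leinaas}.

Several tools come from other fields. The replacement of a trajectory by a measure which obeys a linear equation is the occupation measure method of optimal control \cite{Vinter,Lasserre}, and I use the superposition principle in the form proved by Ambrosio and Trevisan \cite{AT}. The bounds on the number of species rest on the theory of polyhedral approximations \cite{BTN,Yarotsky,Beach,Yannakakis,BFPS}. To my knowledge these tools have not been applied to exclusion statistics.

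Section \ref{basics} defines the two kinds of systems. Section \ref{limits} shows what can and what cannot be done with bounded parameters. The exact gas is constructed in Section \ref{exact}, and Section \ref{species} treats the gases with finitely many species.

\section{Basic quantities}\label{basics}

\subsection{The Fermi liquid}

All the extensive quantities are taken per unit volume, $k_B=1$ and $\beta=1/T$. I label the single-particle states by $t\in[0,1)$. The interval $dt$ contains $\sigma(t)dt$ states of energy $\epsilon(t)\ge0$, and the interaction $V(t,t')$ is symmetric and bounded. The function $\sigma>0$ is integrable on $[0,t]$ for every $t<1$, and $\int\sigma e^{-\beta\epsilon}dt<\infty$ for every $\beta>0$. The functions are only required to be Borel measurable, so $t$ may encode momentum, position and spin together.

A \textit{population} is a Borel function $0\le n(t)\le1$ with $\int\sigma(1+\epsilon)n\,dt<\infty$. Its particle number, energy and entropy are
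\begin{subequations}\label{NES}
\begin{align}
N[n]&=\int_0^1\sigma n\,dt,\\
E[n]&=\int_0^1\sigma n\Big[\epsilon+\int_0^tV(t,t')\sigma(t')n(t')dt'\Big]dt,\label{E}\\
S[n]&=\int_0^1\sigma\,\eta(n)\,dt,
\end{align}
\end{subequations}
where $\eta(n)=-n\ln n-(1-n)\ln(1-n)$. By the symmetry of $V$, Eq. (\ref{E}) is the usual Landau functional, and the square bracket is the quasiparticle energy of Ref. \cite{AnghelFLT}. The entropy is finite because $\eta(n)\le\beta\epsilon n+e^{-\beta\epsilon}$. The pressure is
\begin{equation}
P(T,\mu)=\sup_n\{TS[n]-E[n]+\mu N[n]\},\label{P}
\end{equation}
and the equilibrium populations are the maximizers. There may be more than one.

\subsection{The ideal FES gas}

I use the fermionic form of the counting \cite{ANG}. The species $I$ has $N_I$ particles of energy $e_I$, placed on
\begin{equation}
D_I=G_I-\sum_J\alpha_{IJ}N_J\label{D}
\end{equation}
states. Haldane's parameters are $\delta_{IJ}+\alpha_{IJ}$. A configuration is allowed if $N_I\ge0$ and $H_I\equiv D_I-N_I\ge0$ for all $I$, and its weight is $\prod_I\binom{D_I}{N_I}$. In the thermodynamic limit the pressure is
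\begin{equation}
\tilde P=\sup\sum_I\big[TD_I\eta(n_I)-(e_I-\mu)N_I\big],\label{PFES}
\end{equation}
where $n_I=N_I/D_I$ and the supremum runs over the allowed configurations. I call the gas \textit{ideal} if $G_I$, $\alpha_{IJ}$ and $e_I$ do not depend on the particle numbers, on $T$ or on $\mu$.

The expression in Eq. (\ref{PFES}) is concave in the $N_I$. With $\Lambda_I=-\ln(1-n_I)$ and $z=e^{\beta\mu}$, its stationarity conditions are Wu's equations \cite{Wu},
\begin{equation}
\Lambda_I=\ln\Big[1+z\exp\Big(-\beta e_I-\sum_J\alpha_{JI}\Lambda_J\Big)\Big],\label{Wu}
\end{equation}
and at a stationary point $\beta\tilde P=\sum_IG_I\Lambda_I$. For a continuum of species the sums become integrals.

\section{Limits of the description with bounded parameters}\label{limits}

In this section the interaction is a constant $V>0$ and the states are labelled by their energy, with the DOS $\sigma(\epsilon)$. The equilibrium density $N(\mu)=\partial P/\partial\mu$ is the unique solution of
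\begin{equation}
N=N_0(\mu-VN),\label{MF}
\end{equation}
where $N_0(\mu)$ is the density of the free gas.

\subsection{Species on the quasiparticle energy axis}

Let $\Sigma(\epsilon)=\int_0^\epsilon\sigma$ and let $N_<(\tilde\epsilon)$ be the number of particles below the quasiparticle energy $\tilde\epsilon$. Since $\tilde\epsilon=\epsilon+VN_<$, the number of states below $\tilde\epsilon$ is
\begin{equation}
\Sigma\big(\tilde\epsilon-VN_<(\tilde\epsilon)\big).
\end{equation}
This is linear in $N_<$ only if the DOS is constant, which is the case of Ref. \cite{Murthy}. For any other DOS the parameters of Ref. \cite{AnghelFLT} are derivatives of a nonlinear function and have to be recalculated in each state. An ideal gas requires other species.

\subsection{The role of the dimension}\label{dimension}

Let the species form an arbitrary measurable space, with $G(dI)$ a positive measure and $\alpha(dJ,I)$ a signed kernel. I call an ideal gas \textit{bounded} if its energies are bounded from below and, for every $\beta>0$,
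\begin{equation}
\int e^{-\beta e_I}G(dI)+\sup_I\int e^{-\beta e_J}|\alpha|(dJ,I)<\infty.\label{bounded}
\end{equation}
This allows integrable mutual statistics as well as terms proportional to delta functions. At small $z$ the pressure of such a gas is defined, as usual, by the solution of Eq. (\ref{Wu}) which vanishes with $z$. This solution is analytic in $z$, by the implicit function theorem applied to the bounded function $e^{\beta e_I}\Lambda_I$.

Suppose first that $\sigma(\epsilon)$ is nondecreasing. It is then a superposition of steps, $\sigma(\epsilon)=\int_{[0,\epsilon]}d\sigma(\omega)$, and each step is a band of constant DOS. I apply the multispecies statistics of Refs. \cite{Murthy,IsakovMashkevich} to these bands, measuring the energy in each band from its own bottom. The species are the pairs $(\omega,x)$, with $x\ge0$ and the energy $\omega+x$, and they contain
\begin{equation}
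[1-V\rho(x)]\,d\sigma(\omega)\,dx\label{bands}
\end{equation}
states. Here $\rho(x)dx$ is the number of particles in $dx$, summed over the bands. The kernel is $\alpha=V d\sigma(\omega)\delta(x-x')dx$, so the gas is ideal and bounded.

Equation (\ref{Wu}) gives $\Lambda=\ln[1+e^{\beta(\mu-\omega-x-w)}]$, where
\begin{equation}
w(x)=VT\int\Lambda\,d\sigma(\omega)=VN_0\big(\mu-x-w(x)\big).
\end{equation}
The last equality is an integration by parts. Comparing with Eq. (\ref{MF}) I find $w(x)=VN(\mu-x)$, and hence
\begin{equation}
\tilde P=\int_0^\infty N(\mu-x)\,dx=P(T,\mu).
\end{equation}
The solution is an allowed configuration. Indeed, with $\chi=\int n\,d\sigma(\omega)\ge0$, Eq. (\ref{bands}) gives $\rho=(1-V\rho)\chi$, so that $1-V\rho=1/(1+V\chi)>0$.

Next let $\sigma=C\epsilon^s$ with $-1<s<0$. I show that no bounded gas has the pressure $P$, whatever its species are.

For a bounded gas write $\Lambda_I=e^{-\beta e_I}\sum_pz^p\ell_p(I)$. Expanding Eq. (\ref{Wu}) we see that $\ell_1=1$ and that $\ell_p(I)$ is a polynomial in $e^{-\beta e_I}$ and in the integrals $\int e^{-\beta e_J}\ell_{p'}(J)\alpha(dJ,I)$ with $p'<p$. By induction and Eq. (\ref{bounded}), $\ell_p(I)$ is analytic for ${\rm Re}\,\beta>0$ and bounded, uniformly in $I$, on each closed vertical strip of this half-plane. Every coefficient of $\beta\tilde P=\sum_p\tilde B_p(\beta)z^p$ is then analytic and bounded on vertical lines.

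For the Fermi liquid, set $Z=C\Gamma(s+1)\beta^{-s-1}$, $\kappa=\beta VZ$ and $F(\zeta)=\sum_{k\ge1}(-1)^{k-1}\zeta^k/k^{s+1}$. Equation (\ref{MF}) reads $N=ZF(\zeta)$, with $\zeta=ze^{-\kappa F(\zeta)}$. Lagrange inversion and $N=z\partial_z(\beta P)$ give the coefficients of $\beta P$,
\begin{equation}
B_p=\frac{Z}{p^2}\,[\zeta^{p-1}]\,F'(\zeta)e^{-p\kappa F(\zeta)},
\end{equation}
where $[\zeta^{p-1}]$ extracts a Taylor coefficient. Thus $B_p/Z$ is a polynomial in $\kappa$ of degree exactly $p-1$. Since $|\kappa|\propto|\beta|^{-s}$, the modulus $|B_p|$ behaves as $|\beta|^{-1-ps}$ at large $|\beta|$. For $p>-1/s$ it is unbounded on vertical lines. By analytic continuation, $B_p$ and $\tilde B_p$ cannot agree on any interval of temperatures.

Therefore \textit{the Fermi gas with $\sigma=C\epsilon^s$ and a constant repulsion is a bounded ideal FES gas if and only if $s\ge0$}. For a parabolic dispersion in $d$ dimensions $s=d/2-1$, and the condition is $d\ge2$. A construction valid for all the systems (\ref{NES}) must use a more singular kernel.

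\section{The exact ideal FES gas}\label{exact}

\subsection{A finite system}

The idea is seen most easily for finitely many states, with $n_i\in\{0,1\}$ and $E=\sum_in_i(\epsilon_i+\sum_{j<i}V_{ij}n_j)$. Choose vectors such that $V_{ij}=\ba_i\cdot\bb_j$ for $j<i$. A particle in the state $i$ has the quasiparticle energy $\epsilon_i+\ba_i\cdot\bu_i$, where $\bu_i=\sum_{j<i}\bb_jn_j$ is the \textit{accumulated field}.

I take as species the pairs $(i,\bu)$, where $\bu$ runs over the sums of subsets of the $\bb_j$. They have the fixed energies $\epsilon_i+\ba_i\cdot\bu$ and the numbers of states
\begin{equation}
D_{i,\bu}=\delta_{\bu,0}-\sum_{j<i}\big(N_{j,\bu}-N_{j,\bu-\bb_j}\big),\label{Dfinite}
\end{equation}
with $N=0$ for labels outside this set. A particle of the species $(j,\bu)$ moves each of the higher states from $\bu$ to $\bu+\bb_j$. The parameters $\alpha$ are $0$ or $\pm1$.

If $D_{i,\bu}=\delta_{\bu,\bu_i}$, the allowed particle numbers are $N_{i,\bu}=n_i\delta_{\bu,\bu_i}$, and then $D_{i+1,\bu}=\delta_{\bu,\bu_{i+1}}$. By induction, the allowed configurations correspond one to one to the sets $\{n_i\}$. Each has weight one and the correct energy, so the two partition functions are identical.

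\subsection{The continuum gas}

In the continuum I choose Borel functions $a_k$ and bounded Borel functions $b_k$, $1\le k\le r\le\infty$, such that for every population and every $t$
\begin{subequations}\label{factor}
\begin{gather}
\int_0^tV(t,t')\sigma(t')n(t')\,dt'=\ba(t)\cdot\bu^n(t),\\
\bu^n(t)\equiv\int_0^t\bb(t')\sigma(t')n(t')\,dt'.
\end{gather}
\end{subequations}
Any decomposition $V(t,t')=\sum_{k\le r}a_k(t)b_k(t')$ for $t'<t$, with $r$ finite, has this property. A constant interaction has $r=1$, and a spinless three-dimensional liquid with Landau parameters up to the order $l$ has $r\le(l+1)^2$.

With $r=\infty$ such functions always exist. Take for $b_k$ an orthonormal basis of $L^2(\sigma dt)$ made of bounded functions, and set $a_k(t)=\int_0^tV(t,t')b_k(t')\sigma(t')dt'$. Then Eq. (\ref{factor}) is Parseval's identity.

The species are the pairs $(t,\bu)$ with $\bu\in\RR^r$, and each quasiparticle represents one fermion. The gas is defined by
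\begin{subequations}\label{gas}
\begin{align}
e(t,\bu)&=\epsilon(t)+\ba(t)\cdot\bu,\\
G(t,\bu)&=\sigma(t)\delta(\bu),\\
\alpha(t,\bu;t',\bu')&=\theta(t-t')\sigma(t)\,\bb(t')\cdot\nabla\delta(\bu-\bu').\label{alpha}
\end{align}
\end{subequations}
If $r=\infty$, I set $\ba\cdot\bu=0$ wherever the series diverges. None of these quantities contains $n$, $T$ or $\mu$.

The precise meaning of Eqs. (\ref{gas}) is the following. A configuration is a Borel family of positive measures $\rho_t(d\bu)$, the particle densities, with
\begin{equation}
\int_0^1dt\int\big(1+\epsilon+|\ba\cdot\bu|\big)\,d\rho_t<\infty.\label{integrable}
\end{equation}
The density of states is $\sigma(t)\gamma_t(d\bu)$, where $\gamma_t$ is fixed by the linear rule (\ref{D}),
\begin{equation}
\int\varphi\,d\gamma_t=\varphi(0)+\int_0^tdt'\int\bb(t')\cdot\nabla\varphi\,d\rho_{t'}.\label{rule}
\end{equation}
The test functions $\varphi$ depend on finitely many components of $\bu$, and are $C^1$ and bounded, with bounded derivatives.

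The configuration is allowed if every $\gamma_t$ is a positive measure and $\rho_t=\nu(t,\bu)\sigma(t)\gamma_t$ for almost all $t$, with a Borel function $0\le\nu\le1$. The quantities which enter Eq. (\ref{PFES}) are
\begin{gather}
\tilde N=\int_0^1dt\int d\rho_t,\qquad\tilde E=\int_0^1dt\int e\,d\rho_t,\nonumber\\
\tilde S=\int_0^1dt\,\sigma(t)\int\eta(\nu)\,d\gamma_t.\label{NESFES}
\end{gather}

\subsection{The equivalence}

Every population $n$ defines an allowed configuration,
\begin{equation}
\gamma_t=\delta_{\bu^n(t)},\qquad\rho_t=\sigma(t)n(t)\,\delta_{\bu^n(t)}.\label{lift}
\end{equation}
Equation (\ref{rule}) is the chain rule for $\varphi(\bu^n(t))$, and Eq. (\ref{integrable}) holds because $|\ba\cdot\bu^n|\le N[n]\sup|V|$. By Eq. (\ref{factor}), this configuration has the particle number, energy and entropy (\ref{NES}). Hence $\tilde P\ge P$.

The FES gas has many other configurations, in which the states are spread over $\bu$. I have to show that they cannot raise the pressure.

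For this I use the superposition principle, Theorem 7.1 of Ref. \cite{AT}. Let $\gamma_t$, $0<t<1$, be probability measures on $\RR^r$, $r\le\infty$, which are continuous in $t$ against the test functions above. Let $\bc(t,\bu)$ be a Borel vector field with $\int_0^1dt\int|c_k|d\gamma_t<\infty$ for each $k$, and suppose that
\begin{equation}
\frac{d}{dt}\int\varphi\,d\gamma_t=\int\bc\cdot\nabla\varphi\,d\gamma_t\label{continuity}
\end{equation}
in the sense of distributions. Then there is a probability measure on the continuous curves $\bw:[0,1]\to\RR^r$ under which $\bw(t)$ has the law $\gamma_t$. It is concentrated on curves with absolutely continuous components which solve $\dot\bw=\bc(t,\bw)$ almost everywhere. No regularity of $\bc$ is needed.

Take any allowed configuration. Equation (\ref{rule}) with $\varphi=1$ shows that $\gamma_t$ is a probability measure. For general $\varphi$ it gives the continuity in $t$ and Eq. (\ref{continuity}), with
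\begin{equation}
\bc(t,\bu)=\sigma(t)\nu(t,\bu)\,\bb(t).
\end{equation}
Moreover, $\int dt\int|c_k|d\gamma_t\le\tilde N\sup|b_k|<\infty$. The theorem applies, and I denote the average over its curves by $\langle\cdots\rangle$. Almost all the curves start at the origin, because $\gamma_t\to\delta_0$ as $t\to0$.

To each curve I associate the function
\begin{equation}
n_\bw(t)=\nu\big(t,\bw(t)\big).
\end{equation}
The equation of the curve is $\dot\bw=\bb\,\sigma n_\bw$, so $\bw=\bu^{n_\bw}$. In other words, along each curve the label $\bu$ is the accumulated field of $n_\bw$ itself.

Since $\bw(t)$ has the law $\gamma_t$, every Borel function $\phi\ge0$ satisfies
\begin{equation}
\int_0^1dt\int\phi\,d\rho_t=\Big\langle\int_0^1\sigma n_\bw\,\phi\big(t,\bw(t)\big)\,dt\Big\rangle.\label{average}
\end{equation}
With $\phi=1+\epsilon$, this shows that $n_\bw$ is almost surely a population. By Eq. (\ref{integrable}) I may also take $\phi=e$, and Eq. (\ref{factor}) turns the integral on the right into $E[n_\bw]$. Finally, $\int\eta(\nu)d\gamma_t=\langle\eta(n_\bw(t))\rangle$. Altogether,
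\begin{equation}
(\tilde N,\tilde E,\tilde S)=\big\langle\,(N[n_\bw],E[n_\bw],S[n_\bw])\,\big\rangle.\label{mixture}
\end{equation}
Every configuration of the FES gas is thus a statistical mixture of Landau populations. In particular $T\tilde S-\tilde E+\mu\tilde N\le P$, and so
\begin{equation}
\tilde P(T,\mu)=P(T,\mu)\quad\text{for all }T\text{ and }\mu.\label{main}
\end{equation}
The equality includes the unstable cases, in which both sides are infinite.

Suppose that $P$ is finite. By Eq. (\ref{mixture}), a configuration is a maximizer if and only if almost all its populations $n_\bw$ are maximizers of Eq. (\ref{P}). If the Fermi liquid has a unique equilibrium population $f$, then the FES gas has the unique equilibrium (\ref{lift}) with $n=f$, and
\begin{equation}
\int\rho_t(d\bu)=\sigma(t)f(t).
\end{equation}

At a first order transition the equilibria of the FES gas are mixtures of the coexisting phases. More generally, the maximum of $\tilde S$ at given $\tilde E$ and $\tilde N$ is the concave envelope of the corresponding Landau entropy. It is not larger, by Eq. (\ref{mixture}). It is not smaller, because convex combinations of the configurations (\ref{lift}) are allowed and $\tilde S$ is concave. The FES gas performs the Maxwell construction by itself.

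Therefore \textit{every Fermi liquid (\ref{NES}) has exactly the equilibrium thermodynamics of the ideal gas (\ref{gas}), whose FES parameters are constant}. Neither the invertibility of the quasiparticle energy nor any sign or smallness of $V$ has been assumed.

The argument also covers many-body terms. Let $r$ be finite and let the interaction energy be $\Phi(\bu^n(1))$, with $\Phi\in C^1$ and $\Phi(0)=0$. It is enough to replace $\ba(t)\cdot\bu$ by $\bb(t)\cdot\nabla\Phi(\bu)$, since the integral of $\sigma n\,\bb\cdot\nabla\Phi(\bu^n)$ equals $\Phi(\bu^n(1))$.

\subsection{Wu's equations}

The following formal calculation is not needed for Eq. (\ref{main}), but it shows how Landau's energy reappears. Take $r$ finite and define $\Psi(t,\bu)=T\int_t^1\sigma(t')\Lambda(t',\bu)dt'$. With the kernel (\ref{alpha}), Eq. (\ref{Wu}) becomes
\begin{equation}
-\frac{\partial\Psi}{\partial t}=T\sigma\ln\big[1+e^{\beta(\mu-\epsilon-\ba\cdot\bu+\bb\cdot\nabla\Psi)}\big],
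\end{equation}
with $\Psi(1,\bu)=0$ and $\tilde P=\Psi(0,0)$. This is the Hamilton--Jacobi--Bellman equation for the pressure of the states above $t$ in the field $\bu$. Along the equilibrium curve, $\ba\cdot\bu$ is the interaction with the lower states, and $-\bb\cdot\nabla\Psi=\int_t^1V(t,t')\sigma(t')f(t')dt'$ is the interaction with the higher ones. Their sum is Landau's shift of the energy.

\section{The number of species}\label{species}

To count species I consider $L$ degenerate levels. The level $i$ has $g_i>0$ states and $x_i\in[0,g_i]$ particles. With $h_i=\mu-\epsilon_i$ and $Q(x)=x\cdot Vx/2$, the pressure is
\begin{equation}
P(T,h)=\max_x\Big[T\sum_ig_i\eta\Big(\frac{x_i}{g_i}\Big)+h\cdot x-Q(x)\Big].
\end{equation}

I compare it with an arbitrary ideal gas of $K$ species. A quasiparticle of the species $I$ may carry any fixed real amount $q_{iI}$ of the level $i$, so $e_I-\mu$ in Eq. (\ref{PFES}) is replaced by $e_I-\sum_ih_iq_{iI}$. Fix $T_0>0$ and let $K(\delta)$ be the least number of species for which
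\begin{equation}
|\tilde P(T,h)-P(T,h)|\le\delta\label{accuracy}
\end{equation}
holds for all $h\in\RR^L$ and $0\le T\le T_0$. The freedom in $h$ means that the response to external fields is also reproduced.

\subsection{Positive semidefinite interactions}

Let $Q(x)=\frac12\sum_{k=1}^r(v_k\cdot x)^2$, with $r\ge1$ and linearly independent $v_k$. I keep the $L$ fermionic species and replace each square by $m+2$ auxiliary species, where $m\ge1$. The construction uses the approximation of a parabola by iterated tent maps \cite{Yarotsky,Beach}.

Consider one vector $v$, and put $R=\sum_ig_i|v_i|$ and $\xi=v\cdot x/R\in[-1,1]$. With a scale $\lambda>0$, I write the auxiliary particle numbers as
\begin{equation}
N_0=\lambda(y_0-\xi),\qquad N_j=\lambda(2y_{j-1}-y_j),\label{Naux}
\end{equation}
for $1\le j\le m+1$. These relations define $y_0,\dots,y_{m+1}$ as linear functions of $x$ and $N_0,\dots,N_{m+1}$. With $A_0=y_0+\xi$ and $A_j=2-2y_{j-1}-y_j$ for $1\le j\le m$, I choose the numbers of holes
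\begin{gather}
H_j=\lambda A_{j-1}\quad(1\le j\le m),\nonumber\\
H_0=\lambda2^{-m-1}A_m,\qquad H_{m+1}=\lambda y_{m+1}.\label{Haux}
\end{gather}
This is a rule of the form (\ref{D}), with $G_I\ge0$. The diagonal Haldane parameters are $1$ for the species $0$ and $m+1$, and $0$ for the others. The auxiliary species have $q=0$ and do not change the number of states of the original levels.

The energy $R^2\xi^2/2$ is replaced by $R^2U/2$, where
\begin{equation}
U=y_0-\sum_{j=1}^m4^{-j}y_j.
\end{equation}
Since $U$ is linear in the particle numbers, the gas is ideal.

Let $\tau(y)=\min(2y,2-2y)$. The conditions $N_j,H_j\ge0$ say that $y_0\ge|\xi|$, that $y_j\le\tau(y_{j-1})$ for $1\le j\le m$, and that $0\le y_{m+1}\le2y_m$. Going down from $j=m$, they imply $y_0,\dots,y_m\in[0,1]$.

The function $p(y)=y(1-y)$ satisfies $4p(y)=\tau(y)+p(\tau(y))$, and $y+p(y)$ increases on $[0,1]$. Hence $4p(y_{j-1})\ge y_j+p(y_j)$, with equality if $y_j=\tau(y_{j-1})$. Multiplying by $4^{-j}$ and summing, I obtain
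\begin{equation}
U\ge y_0^2+4^{-m}p(y_m)\ge\xi^2.
\end{equation}
The choice $y_0=|\xi|$, $y_j=\tau(y_{j-1})$, $y_{m+1}=0$ is allowed for every $x$. It makes the first inequality an equality and gives $U\le\xi^2+4^{-m-1}$.

All the numbers (\ref{Naux}) and (\ref{Haux}) are at most $2\lambda$, so the entropy of an auxiliary species lies between $0$ and $4\lambda\ln2<3\lambda$. Repeating the construction for each $v_k$, and writing $\mathcal R=\sum_kR_k^2$, I get
\begin{equation}
-\frac{\mathcal R}{8}\,4^{-m}\le\tilde P-P\le3\lambda r(m+2)T.
\end{equation}
For $\delta<\mathcal R/8$, Eq. (\ref{accuracy}) holds with $m=\lceil\frac12\log_2(\mathcal R/8\delta)\rceil$ and $\lambda=\delta/[3r(m+2)T_0]$. Thus
\begin{equation}
K(\delta)\le L+3r+\frac r2\log_2\frac{\mathcal R}{8\delta}.\label{upper}
\end{equation}
The error decreases exponentially with the number of species. The auxiliary particles are dilute and their energies grow as $1/\lambda$.

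For the lower bound I count vertices, as is done for polyhedral approximations of the ball \cite{BTN}. The allowed configurations of any gas of $K$ species form a polyhedron in the positive orthant of $\RR^K$, defined by $2K$ inequalities. It has at most $\binom{2K}{K}\le4^K$ vertices. At $T=0$ the supremum (\ref{PFES}) is a linear program. It is finite by Eq. (\ref{accuracy}), so it is attained at a vertex.

For $x$ in the box $\prod_i[0,g_i]$ we have $P(0,Vx)=Q(x)$. Assign to $x$ a vertex which is optimal for $h=Vx$. If $x$ and $x'$ receive the same vertex, the convex function $\tilde P(0,h)$ is affine between $Vx$ and $Vx'$. Equation (\ref{accuracy}), at the two ends and at the midpoint, then gives
\begin{align}
2\delta&\ge\frac{Q(x)+Q(x')}2-Q\Big(\frac{x+x'}2\Big)\nonumber\\
&=\frac18\sum_k[v_k\cdot(x-x')]^2.
\end{align}
The map $x\mapsto(v_1\cdot x,\dots,v_r\cdot x)$ therefore sends all the points assigned to one vertex into a cube of side $4\sqrt\delta$. The image of the whole box has a volume $\mathcal A>0$, so $4^K(4\sqrt\delta)^r\ge\mathcal A$, or
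\begin{equation}
K(\delta)\ge\frac r4\log_2\frac1\delta-r+\frac12\log_2\mathcal A.\label{lower}
\end{equation}

Therefore \textit{no gas with finitely many species is exact, and the gas (\ref{Naux})--(\ref{Haux}) has the smallest possible number of species as $\delta\to0$, within a factor of two}.

\subsection{Frustrated interactions}

If $g_i=1$, $|V_{ij}|\le4$ and $V$ is positive semidefinite, then $\mathcal R\le L\,{\rm tr}\,V\le4L^2$. Equation (\ref{upper}) gives $K=O(L\log L)$ at fixed $\delta$. Without positivity no polynomial bound of this kind exists.

Take $L=m(m+1)/2$ levels with $g=1$. Denote their particle numbers by $x_i$, $1\le i\le m$, and $x_{ij}$, $i<j$, and let
\begin{equation}
Q(x)=2\sum_{i<j}\big[x_ix_j-2x_{ij}(x_i+x_j)\big].\label{frustrated}
\end{equation}
The matrix elements of $V$ are $0$, $2$ and $-4$. For a subset $X\subseteq\{1,\dots,m\}$ I set $h^X_i=1$ if $i\in X$ and $0$ otherwise, and $h^X_{ij}=-8$ if $i,j\in X$ and $-6$ otherwise. Then
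\begin{align}
1+Q-h^X\cdot x={}&1-\sum_{i\in X}x_i+2\sum_{i<j;\,i,j\in X}x_{ij}\nonumber\\
&+2\sum_{i<j}\pi_{ij},\label{slack}
\end{align}
where $\pi_{ij}=x_ix_j-2x_{ij}(x_i+x_j)+3x_{ij}$ is Rosenberg's penalty \cite{Rosenberg}.

At the corners of the unit cube, $\pi_{ij}$ vanishes if $x_{ij}=x_ix_j$ and is at least $1$ otherwise. So at every corner the expression (\ref{slack}) is at least $(1-\sum_{i\in X}x_i)^2\ge0$. It is affine in each variable, so it is nonnegative on the whole cube, and $P(0,h^X)\le1$.

For a subset $Y$, let $x^Y$ be the corner with $x_i=1$ exactly for $i\in Y$ and with $x_{ij}=x_ix_j$. Define the matrix
\begin{align}
M_{XY}&=1+2\delta+Q(x^Y)-h^X\cdot x^Y\nonumber\\
&=(1-|X\cap Y|)^2+2\delta.
\end{align}
Braun, Fiorini, Pokutta and Steurer \cite{BFPS} proved the following. For a fixed $\varrho\ge1$, let a nonnegative matrix have the entries $\varrho$ when $X\cap Y=\emptyset$ and $\varrho-1$ when $|X\cap Y|=1$. Then any expression of it as a sum of nonnegative matrices of rank one has $2^{\Omega(m)}$ terms. This applies to $M$, with $\varrho=1+2\delta$.

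Suppose now that a gas of $K$ species satisfies Eq. (\ref{accuracy}). I follow the factorization argument of Refs. \cite{Yannakakis,BFPS}. The Legendre transform of $\tilde P(0,h)$ is the minimum of $e\cdot N$ over the allowed configurations with $qN=x$. That of $P(0,h)$ is the convex envelope of $Q$ on the cube, which equals $Q$ at the corners. The two transforms differ by at most $\delta$. So for each $Y$ there is an allowed configuration $N^Y$ with $qN^Y=x^Y$ and $e\cdot N^Y\le Q(x^Y)+\delta$.

By linear programming duality there are numbers $\zeta_I^X,\bar\zeta_I^X\ge0$ such that, identically in $N$,
\begin{equation}
\tilde P(0,h^X)-h^X\cdot qN+e\cdot N=\sum_I\big(\zeta^X_IN_I+\bar\zeta^X_IH_I\big).
\end{equation}
Evaluating this at $N^Y$, I obtain
\begin{align}
M_{XY}={}&\sum_I\big(\zeta^X_IN^Y_I+\bar\zeta^X_IH^Y_I\big)+\big[1+\delta-\tilde P(0,h^X)\big]\nonumber\\
&+\big[Q(x^Y)+\delta-e\cdot N^Y\big].
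\end{align}
Both square brackets are nonnegative, so $M$ is a sum of $2K+2$ nonnegative matrices of rank at most one.

Therefore, \textit{for every fixed $\delta$ there is $c>0$ such that the interaction (\ref{frustrated}) requires $K(\delta)\ge2^{c\sqrt L}$ species for all large $L$}.

\section{Conclusions}

I showed that the Landau functional, with an arbitrary DOS and an arbitrary bounded interaction, is exactly an ideal FES gas with constant parameters. The quasiparticle energies are those of Ref. \cite{AnghelFLT}. The new element is the accumulated field, used as a label of the species. The two systems have the same pressure, hence the same entropy and heat capacity, and the equilibria of the FES gas are the Landau equilibria and their mixtures.

The kernel of this gas is the derivative of a delta function. Some such singularity is necessary in general, since already the one-dimensional gas with a constant repulsion admits no bounded kernel. In two or more dimensions the same model has an exact description with a bounded one.

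These statements concern the Landau functional and say nothing about its derivation from a microscopic Hamiltonian. The exact gas is also not always simpler than the original system. When $r=\infty$, its label may record the whole population of the lower states, and the frustrated example shows that no economical choice of species exists in general. For positive semidefinite interactions, a number of species logarithmic in $1/\delta$ is necessary and sufficient. I have not determined the constant between the bounds (\ref{upper}) and (\ref{lower}).

\begin{thebibliography}{99}

\bibitem{Pines} D. Pines and P. Nozi\`eres, \textit{The Theory of Quantum Liquids} (Benjamin, New York, 1966).

\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{67}, 937 (1991).

\bibitem{Wu} Y.-S. Wu, Phys. Rev. Lett. \textbf{73}, 922 (1994).

\bibitem{Isakov} S. B. Isakov, Phys. Rev. Lett. \textbf{73}, 2150 (1994).

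\bibitem{Anghel2008} D. V. Anghel, Phys. Lett. A \textbf{372}, 5745 (2008); \textbf{376}, 892 (2012).

\bibitem{AnghelFLT} D. V. Anghel, \textit{The Fermi liquid theory with fractional exclusion statistics}, arXiv:1204.4064.

\bibitem{ANG} D. V. Anghel, G. A. Nemnes, and F. Gulminelli, Phys. Rev. E \textbf{88}, 042150 (2013), arXiv:1303.5493.

\bibitem{Murthy} M. V. N. Murthy and R. Shankar, Phys. Rev. Lett. \textbf{73}, 3331 (1994).

\bibitem{IsakovMashkevich} S. B. Isakov and S. Mashkevich, Nucl. Phys. B \textbf{504}, 701 (1997), arXiv:cond-mat/9701154.

\bibitem{BernardWu} D. Bernard and Y.-S. Wu, in \textit{New Developments on Integrable Systems and Long-Ranged Interaction Models} (World Scientific, Singapore, 1995), p. 10, arXiv:cond-mat/9404025.

\bibitem{Liu1} D. Liu, P. Lu, G. M\"uller, and M. Karbach, Phys. Rev. E \textbf{84}, 021136 (2011).

\bibitem{Liu2} D. Liu, J. Vanasse, G. M\"uller, and M. Karbach, Phys. Rev. E \textbf{85}, 011144 (2012).

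\bibitem{Leinaas} J. M. Leinaas, \textit{Fermi liquids and fractional statistics in one dimension}, arXiv:2104.07775.

\bibitem{Vinter} R. Vinter, SIAM J. Control Optim. \textbf{31}, 518 (1993).

\bibitem{Lasserre} J. B. Lasserre, D. Henrion, C. Prieur, and E. Tr\'elat, SIAM J. Control Optim. \textbf{47}, 1643 (2008), arXiv:math/0703377.

\bibitem{AT} L. Ambrosio and D. Trevisan, Anal. PDE \textbf{7}, 1179 (2014), arXiv:1402.4788.

\bibitem{BTN} A. Ben-Tal and A. Nemirovski, Math. Oper. Res. \textbf{26}, 193 (2001).

\bibitem{Yarotsky} D. Yarotsky, Neural Netw. \textbf{94}, 103 (2017).

\bibitem{Beach} B. Beach, R. Hildebrand, and J. Huchette, J. Global Optim. \textbf{84}, 869 (2022).

\bibitem{Yannakakis} M. Yannakakis, J. Comput. Syst. Sci. \textbf{43}, 441 (1991).

\bibitem{BFPS} G. Braun, S. Fiorini, S. Pokutta, and D. Steurer, Math. Oper. Res. \textbf{40}, 756 (2015), arXiv:1204.0957, Sec. 3.

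\bibitem{Rosenberg} I. G. Rosenberg, Cah. Centre \'Etudes Rech. Op\'er. \textbf{17}, 71 (1975).

\end{thebibliography}

\end{document}
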